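\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title[Highly charged centres bind no holes]{Highly charged many-electron centres bind no holes in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ electrons in the field of arbitrary positive charges, with the Coulomb interaction in three dimensions and the Coulomb or Keldysh interaction in two. We prove that such a system cannot bind a hole, a positron or a proton once its ionization energy exceeds a universal constant. For $K$ fixed centres of total charge $Z$, no number of these particles can be bound if $Z-N\geq CK$ in three dimensions, or if $Z-N\geq C\sqrt{KZ}$ in two. In particular, a stable Born--Oppenheimer molecule with $K$ nuclei, one of which is a proton, has net charge at most $CK$, however heavy the other nuclei are.
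\end{abstract}

\maketitle

\section{\bf Introduction and main results}

A positive impurity in a semiconductor attracts electrons and repels holes. It may trap a hole nevertheless, because the hole polarizes the electrons that are already bound. The same competition decides whether an ion binds a positron, and whether a proton stays attached to a molecular ion. Cornean, Kova\v r\'{\i}k and Pedersen \cite{ckp} analysed the case of one electron and one hole, for a class of potentials on the line and for an approximation of the Keldysh potential in the plane. They proved that the discrete spectrum disappears when the impurity charge is large. Contact interactions were treated in \cite{hkpc}, and the few-body Coulomb problem is reviewed in \cite{arv}.

A centre of large charge $Z$, however, is normally screened by a large number $N$ of electrons. The question is then how large the \emph{net} charge $Z-N$ must be in order to prevent binding. The purpose of this paper is to show that in three dimensions a universal constant suffices, and to prove a corresponding result in the plane.

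Let $d=2,3$ and
\begin{equation}\label{V}
V(x)=\int_0^\infty \frac{e^{-s}\,ds}{\sqrt{|x|^2+r_0^2s^2}}\,,\qquad x\in\R^d,
\end{equation}
where $r_0\geq0$ if $d=2$, and $r_0=0$ if $d=3$. For $r_0=0$ this is the Coulomb potential. For $r_0>0$ it is the Keldysh potential $\frac{\pi}{2r_0}(H_0-Y_0)(|x|/r_0)$, see \cite{kel,cud}. We study
\begin{align*}
H_N={}&-\sum_{j=1}^N\Delta_{x_j}-\sum_{k=1}^K\theta_k\Delta_{R_k}-\sum_{j,k}Z_kV(x_j-R_k)\\
&+\sum_{i<j}V(x_i-x_j)+\sum_{k<l}Z_kZ_lV(R_k-R_l).
\end{align*}
The electrons $x_j$ are fermions with $q$ spin states. The centres $R_k$ have arbitrary charges $Z_k>0$, with sum $Z$, and inverse masses $0\leq\theta_k\leq1$. If $\theta_k=0$, the centre is \emph{fixed} and $R_k$ is a parameter; fixed centres have distinct positions. Identical mobile centres may obey either statistics. We put $E_N=\inf\sigma(H_N)$, so that $E_{N-1}-E_N\geq 0$ is the ionization energy, and we let
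$$
\Phi(y)=\sum_kZ_kV(y-R_k)-\sum_jV(y-x_j)
$$
be the potential generated at the point $y$. If $M$ positive particles are added, the operator becomes
\begin{equation}\label{HNM}
H_{N,M}=H_N+\sum_{i=1}^M\big(-b_i\Delta_{y_i}+z_i\Phi(y_i)\big)+\sum_{i<l}z_iz_lV(y_i-y_l).
\end{equation}
Their inverse masses $b_i\geq0$ and their statistics are arbitrary. Their charges satisfy $0<z_i\leq z$, where $z\geq1$. For holes, positrons and protons, $z=1$. The three-body operator of \cite{ckp} has the form $H_{1,1}$ with one fixed centre.

Positron binding to many-electron atoms has mainly been studied numerically, see e.g.~\cite{hdf}. The closest rigorous results concern positive molecular ions. Ruskai \cite{rus} and Solovej \cite{sol90} bounded the nuclear charges that a given number of electrons can hold together, and asymptotic neutrality of large molecules was proved in \cite{sol90,rs}. For comparable nuclear charges, Ivrii \cite{iv} bounded the net positive charge by $O(Z^{5/7})$. All these bounds grow with the number of electrons. On the negative side, the ionization conjecture $N\leq Z+CK$ was recently proved in \cite{oai}. That theorem limits the binding of electrons, not of positive particles, and we do not use it. For positive particles we know of no earlier bound independent of $Z$, even for one nucleus and one positron.

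\subsection{Notation}
The letters $c,C$ and the symbols $\lesssim$, $\gtrsim$, $\asymp$ refer to positive numerical constants, unless a dependence is stated. We write $\av{A}_\psi$ for the quadratic form of $A$ at $\psi$, which need not be normalized. The open ball with centre $y$ and radius $a$ is $B(y,a)$, and $B_a=B(0,a)$. Radial functions are also regarded as functions of the radius. Finally,
$$
v(a)=\frac1{a+r_0},\qquad D(y)=\min_j|x_j-y| .
$$

\subsection{A universal criterion}
For $z\geq0$ let
$$
E_N(z)=\inf_{y}\ \inf\sigma\big(H_N+z\Phi(y)\big),
$$
where $y$ runs over all points other than the fixed centres. This is the lowest energy in the presence of an optimally placed charge $z$. It is concave in $z$, and $E_N(0)=E_N$.

\begin{thm}\label{thm-main}
There is a constant $C_0$, depending only on $q$, such that for all $N\geq1$ and $z\geq1$
\begin{equation}\label{main}
E_N(z)\ \geq\ \min\big\{E_N,\ E_{N-1}(z-1)-C_0z^2\big\}.
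\end{equation}
In particular, if $E_{N-1}-E_N\geq C_0$, then $H_N+\Phi(y)\geq E_N$ for every $y$.
\end{thm}

The added charge can always leave, either alone or with one electron. Hence for $z=1$ the theorem is sharp up to the value of the constant:
$$
\min\{E_N,E_{N-1}-C_0\}\leq E_N(1)\leq\min\{E_N,E_{N-1}+\inf\sigma(-\Delta-V)\}.
$$
Since $C_0$ does not depend on the centres, the theorem can be iterated.

\begin{cor}\label{cor-many}
For all $N$ and $M$,
$$
\inf\sigma(H_{N,M})\ \geq\ \min_{0\leq k\leq N}\big(E_{N-k}-C_0z^2k\big).
$$
\end{cor}

Thus light nuclei cannot lower the energy at all if each removed electron costs at least $C_0z^2$. This is an exact quantum counterpart, in that regime, of Teller's no-binding theorem in Thomas--Fermi theory \cite{tel,ls}. For $K=0$ the corollary reduces to the stability of matter \cite{dl}.

\subsection{The three-dimensional case}

\begin{thm}\label{thm-3d}
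Let $d=3$ and let all $K\geq1$ centres be fixed. There is a constant $C_*$, depending only on $q$, such that
$$
Z-N\geq C_*Kz^{3/2}\quad\Longrightarrow\quad H_{N,M}\geq E_N\quad\text{for all } M\geq1 .
$$
If in addition all $b_i>0$, then $\sigma(H_{N,M})=[E_N,\infty)$ and $E_N$ is not an eigenvalue.
\end{thm}

A molecule is called stable in the Born--Oppenheimer sense if the infimum of $E_N$ over the nuclear positions lies strictly below the energy of every decomposition into two separate fragments.

\begin{cor}\label{cor-mol}
A stable molecule in $\R^3$ with $K\geq2$ nuclei of charges $Z_k\geq1$ satisfies
$$
Z-N<C_*K\min_kZ_k^{3/2}.
$$
\end{cor}

\subsection{The two-dimensional case}

\begin{thm}\label{thm-2d}
Let $d=2$ and let all $K\geq 1$ centres be fixed. There is a constant $C_*$, depending only on $q$ and $r_0$, such that the conclusions of Theorem \ref{thm-3d} hold whenever
$$
Z-N\geq C_*\,z\sqrt{KZ}.
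$$
\end{thm}

For $K=N=M=1$ this is the large-charge statement of \cite{ckp}, with the Keldysh potential itself in place of its approximation.

\begin{rem}
The proof does not give realistic values of the constants. We do not prove that the order $\sqrt Z$ in Theorem \ref{thm-2d} is optimal. The bound in Corollary \ref{cor-mol} is uniform in all nuclear charges except the smallest one.
\end{rem}

\subsection{The structure of the paper}
Section \ref{sec-pre} collects the tools. Theorem \ref{thm-main} is proved in Section \ref{sec-main} by a minimum principle in the position of the added charge, in the spirit of Earnshaw's theorem. We spread that charge over a ball whose radius depends on the configuration of the electrons. A fraction of it is then deposited on the electrons in the ball, and the Pauli principle makes this fraction expensive. Sweeping of charges was used for Coulomb systems by Baxter \cite{bax}, and weighted removal of one electron goes back to the ionization bounds of Sigal \cite{sig} and Lieb \cite{lieb}. In Section \ref{sec-ion} we bound the ionization energy from below in terms of the net charge and deduce the remaining results. The Appendix contains the proof of a potential-theoretic lemma.

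\section{\bf Preliminaries}\label{sec-pre}

\subsection{Kinetic energy}
Since $0<V\leq|x|^{-1}$, all our forms are defined on $H^1$, also for functions that are not antisymmetric. We use three standard facts.

The first is the IMS formula. If real Lipschitz functions $J_s$, indexed by a measure space, satisfy $\int J_s^2\,ds=1$ near the support of $\psi$, then
\begin{equation}\label{ims}
\av{H_N}_\psi=\int\av{H_N}_{J_s\psi}\,ds-\Big\langle\int|\nabla J_s|^2ds\Big\rangle_\psi ,
\end{equation}
where $|\nabla J|^2=\sum_j|\nabla_{x_j}J|^2+\sum_k\theta_k|\nabla_{R_k}J|^2$.

Secondly, the ground state energy of hydrogen and convexity give, for $d=2,3$ and $a_k\geq0$,
\begin{equation}\label{hyd}
-\Delta-\sum_k\frac{a_k}{|x-R_k|}\ \geq\ -\Big(\sum_ka_k\Big)^2 .
\end{equation}

Thirdly, fix a radial non-increasing $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$. If $\psi$ is antisymmetric, $t>0$ and $\lambda\geq1$, then
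\begin{equation}\label{pauli}
\sum_j\big\|\nabla_{x_j}(\chi(x_j/t)\psi)\big\|^2\ \geq\ t^{-2}\Big\langle\lambda\sum_j\chi(x_j/t)^2-Cq\lambda^{5/2}\Big\rangle_\psi .
\end{equation}
Indeed, the one-particle density matrix is at most $\|\psi\|^2$, and the trace of $\chi(\cdot/t)(\lambda t^{-2}+\Delta)_+\chi(\cdot/t)$ equals $Cq\lambda^{1+d/2}t^{-2}$.

\subsection{Sweeping of charges}
The potential $V$ is the Green function of
$$
L=-\frac{\Delta}{4\pi}\quad(d=3),\qquad L=\frac{\sqrt{-\Delta}-r_0\Delta}{2\pi}\quad(d=2),
$$
as one sees by taking the Fourier transform of \eqref{V}. In the plane,
\begin{equation}\label{half}
\sqrt{-\Delta}\,f(x)=\frac1{2\pi}\,{\rm p.v.}\!\int\frac{f(x)-f(x')}{|x-x'|^3}\,dx'.
\end{equation}
In both cases $e^{-sL}$ is convolution with a probability density. The following fact is classical.

\begin{lem}\label{lem-bal}
Let $\mu$ be a finite positive combination of point masses, $F=V*\mu$ and $a>0$. Then $\mu'=L\min\{F,a\}$ is a positive measure with the same mass as $\mu$, and $V*\mu'=\min\{F,a\}$.
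\end{lem}

\begin{proof}
We have $e^{-sL}F\leq F$ and $e^{-sL}a=a$. Hence $e^{-sL}\min\{F,a\}\leq\min\{F,a\}$, and so $\mu'\geq0$. Moreover $\mu'=\mu-L(F-a)_+$, where $(F-a)_+$ is integrable with compact support. The other claims follow by Fourier transformation.
\end{proof}

For a radial probability measure $\mu$ we write $u_\mu=V-V*\mu$, so that $\mu=\delta_0-Lu_\mu$. If $u_\mu$ is supported in $\overline{B_a}$ and $f$ is smooth near $\overline{B(x,a)}$, and bounded when $d=2$, then
\begin{equation}\label{green}
(\mu*f)(x)-f(x)=-(u_\mu*Lf)(x).
\end{equation}
Put $\varphi_r(x)=\min\{1,(r/|x|)^{3/2}\}$. The next lemma is proved in the Appendix. For $d=3$ it is an easy consequence of Newton's theorem.

\begin{lem}\label{lem-pot}
There is a numerical constant $\eta\in(0,1)$ such that for every $t>0$ there exist radial probability densities $\omega=\omega_t$ and $\nu=\nu_t$, with $\omega$ smooth, having the following properties.
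\begin{enumerate}
\item[(i)] $V*\omega\leq4/t$, \ $u_\nu\gtrsim v(t)$ on $B_{5t}$, and
$$
0\leq u_\omega(x)\lesssim\frac{t\,v(t)}{|x|}\,\id_{|x|<t/2},\qquad 0\leq u_\nu(x)\lesssim\frac{t\,v(t)}{|x|}\,\id_{|x|<10t}.
$$
\item[(ii)] $\nu\gtrsim t^{-d}$ on $B_{5t}$, \ $\omega_1(x)\lesssim(1+|x|)^{-3}$, and
$$
\omega(y-x)+t|\nabla\omega(y-x)|\lesssim\nu(y)\qquad\text{for } |x|\leq2t,\ y\in\R^d .
$$
\item[(iii)] If $r\leq\eta t$ and $|x|\geq t$, then $(\nu*\varphi_r-\varphi_r)(x)\gtrsim t^2|x|^{-2}\varphi_r(x)$.
\end{enumerate}
\end{lem}

\section{\bf Proof of the universal criterion}\label{sec-main}

\subsection{Auxiliary results}
Fix $N\geq1$ and $z\geq1$. Let $\delta\in(0,1]$ be a parameter, to be chosen at the end; the constants $c,C$ do not depend on it. Set
$$
n(s)=(zs)^{-1/4},\qquad \ell_0=\delta/z .
$$
Given $y$ and the positions of the electrons, the function
\begin{equation}\label{count}
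s\mapsto\sum_j\chi\Big(\frac{x_j-y}{s}\Big)^2-n(s)
\end{equation}
increases strictly from $-\infty$ to $N$. Let $\ell$ be the smaller of its zero and $\ell_0$. Then $\ell\geq\min\{\ell_0,N^{-4}/z\}$, and
\begin{equation}\label{ell}
\begin{aligned}
\#\{j:x_j\in B(y,\ell)\}&\leq n(\ell),\\
\#\{j:x_j\in B(y,2\ell)\}&\geq n(\ell)\quad\text{if }\ell<\ell_0 .
\end{aligned}
\end{equation}
At the zero of \eqref{count}, the derivative with respect to $\log s$ is at least $n(s)/4$. The squared gradient in the electron positions is at most $Cs^{-2}n(s)$. By implicit differentiation, $\ell$ is a Lipschitz function of these positions and
\begin{equation}\label{grad-ell}
|\nabla\log\ell|^2\ \lesssim\ \frac{\id_{\ell<\ell_0}}{\ell^2\,n(\ell)}\qquad\text{a.e.}
\end{equation}

When a charge is spread over a ball, it moves past electrons near the boundary, on which nothing can be deposited. We pay for these electrons with an auxiliary potential $U$ that is strictly subharmonic in the mean unless there are electrons near $y$. Let $\eta_1=\eta/20$ and $r_1=\eta_1\ell_0$. For $0<r\leq r_1$ and $S\subset\{1,\dots,N\}$ with $|S|\leq n(r)$ define
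$$
\Lambda_{r,S}(y)=\frac1{r^2n(r)}\sum_{j\in S}\varphi_r(x_j-y)-\kappa\Big(\frac1{r^2}-\frac1{r_1^2}\Big),\qquad U(y)=\max_{r,S}\Lambda_{r,S}(y).
$$
The constant $\kappa>0$ is fixed in the next lemma. As $r\to0$ we have $\Lambda_{r,S}\to-\infty$ uniformly. Hence the maximum is attained, and $U$ is bounded, continuous and symmetric in the electrons. The choice $r=r_1$ shows that $U\geq0$.

\begin{lem}\label{lem-r}
There is a numerical constant $\kappa>0$ such that every maximizing pair $(r,S)$ satisfies $c\,\ell\leq r\leq\eta_1\ell$.
\end{lem}

\begin{proof}
Choose $0<a\leq\min\{\eta_1,1/16\}$ with $2^{-3/2}a^{-1/4}-1\geq\eta_1^{-2}$, and put $\kappa=a^2$. The upper bound is clear if $\ell=\ell_0$. Otherwise \eqref{ell} provides a set $S'$ of $\lceil n(\ell)\rceil\leq2n(\ell)\leq n(a\ell)$ electrons in $B(y,2\ell)$. Therefore
$$
r^{-2}\geq\Lambda_{r,S}(y)-\kappa r_1^{-2}\geq\Lambda_{a\ell,S'}(y)-\kappa r_1^{-2}\geq\ell^{-2}\big(2^{-3/2}a^{-1/4}-1\big)\geq(\eta_1\ell)^{-2}.
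$$
The lower bound is clear if $r\geq r_1/2$. Otherwise we use $\Lambda_{r,S}(y)\geq0$ and separate the electrons inside $B(y,\ell)$ from the others. By \eqref{ell},
$$
\frac{3\kappa}4\leq\frac1{n(r)}\sum_{j\in S}\varphi_r(x_j-y)\leq\frac{n(\ell)}{n(r)}+\Big(\frac r\ell\Big)^{3/2}\leq2\Big(\frac r\ell\Big)^{1/4}. \qedhere
$$
\end{proof}

Now take $y=0$. For $t>0$ write $n=n(t)$, $\chi_j=\chi(x_j/t)$ and
\begin{equation}\label{abc}
\alpha=\frac1n\sum_j\chi_j^2,\quad \beta=\frac{\#\{j:|x_j|<10t\}}n+\id_{\ell<\ell_0},\quad\gamma=\frac1n\Big(1+\frac{D(0)}t\Big)^{-7/2}.
\end{equation}
Clearly $\alpha\leq\beta$. If $10t\leq\ell$, then also $\alpha\leq1$ by \eqref{ell}.

\begin{lem}\label{lem-U}
Suppose that $10t\leq\ell\leq20t$. If $0\leq h\leq1$ and $\int(1-h)\nu_t\leq\alpha$, then
$$
t^2\Big(\int U(y)h(y)\nu_t(y)\,dy-U(0)\Big)\ \geq\ c\,(\beta+\gamma)-C\alpha .
$$
\end{lem}

\begin{proof}
Let $\Lambda=\Lambda_{r,S}$ be a maximizer at $0$. We may assume that $S$ consists of the $\min\{N,\lfloor n(r)\rfloor\}$ electrons nearest to $0$. By Lemma \ref{lem-r}, $ct\leq r\leq\eta t$, and so $n(\ell)\leq n\leq n(r)\lesssim n(\ell)$. Since $\Lambda\leq U$ and $\Lambda\leq r^{-2}$ everywhere,
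$$
\int Uh\nu_t-U(0)\ \geq\ \frac1{r^2n(r)}\sum_{j\in S}(\nu_t*\varphi_r-\varphi_r)(x_j)-\frac\alpha{r^2}.
$$
By Lemma \ref{lem-pot}(iii) and $0\leq\varphi_r\leq1$, each term of the sum is at least $c(1+|x_j|/t)^{-7/2}-C\chi_j^2$. The set $S$ contains the nearest electron and, by \eqref{ell}, all electrons in $B_{10t}$. If $\ell<\ell_0$, it also contains at least $\lfloor n(\ell)\rfloor\gtrsim n$ electrons in $B_{40t}$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Define
$$
A(y)=H_N+z\Phi(y)-U(y),\qquad e=\inf_y\ \inf\sigma(A(y)).
$$
Then $-\infty<e\leq E_N(z)$. We may assume that
\begin{equation}\label{Gamma}
\Gamma:=E_{N-1}(z-1)-e\ \geq\ C_0z^2,
\end{equation}
since otherwise \eqref{main} holds. We show that, for a suitable $C_0$, this implies
\begin{equation}\label{goal}
A(y)\ \geq\ e+c_{N,z}\,(1+D(y))^{-7/2}\qquad\text{for all }y,
\end{equation}
with some $c_{N,z}>0$ independent of $y$. In the last step we deduce from \eqref{goal} that $e\geq E_N$.

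After a translation, it is enough to prove \eqref{goal} at $y=0$. In Steps 1--4 we fix $t\leq\ell_0/10$ and a function $\psi$ in the form domain of $H_N$, supported where $10t\leq\ell\leq20t$. We use the notation \eqref{abc} and write $\av{\cdot}=\av{\cdot}_\psi$. Note that $zt=n^{-4}$ and $n\geq\delta^{-1/4}$.

\smallskip
\noindent\emph{Step 1: A partition of unity.}
The strength of the nearby centres is measured by
$$
m=zt^2v(t)\sum_kZ_k\,\chi\Big(\frac{2R_k}{5t}\Big)^2\ \leq\ m'=zt^2v(t)\sum_{|R_k|<5t}Z_k .
$$
For a parameter $\eps\in(0,1]$ put
$$
p=\frac{\eps}{1+m},\qquad w_j=\frac pn\,\chi_j^2,\qquad h_y=1-\sum_jw_j\,\frac{\omega(y-x_j)}{\nu(y)},
$$
where $h_y=1$ if $\nu(y)=0$. By Lemma \ref{lem-pot}(ii), $0\leq1-h_y\lesssim\eps\alpha$. We take $\eps$ so small that $h_y\geq1/2$ on the open set $\{\alpha<2\}$, which contains the support of $\psi$. We have
$$
\sum_jw_j=p\alpha,\qquad\sum_jw_j+\int h_y\,\nu(y)\,dy=1 .
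$$
Thus \eqref{ims} applies to the functions $\sqrt{w_j}$ and $\sqrt{h_y}$, with the error term
$$
\mathcal L=\sum_j|\nabla\sqrt{w_j}|^2+\int|\nabla\sqrt{h_y}|^2\,\nu(y)\,dy .
$$
Again by Lemma \ref{lem-pot}(ii),
$$
|\nabla_{x_j}\sqrt{w_j}|^2\lesssim\frac{\eps}{nt^2}\id_{|x_j|<2t},\qquad|\nabla_{x_j}h_y|\lesssim\frac{\eps}{nt}\id_{|x_j|<2t}.
$$
The centres enter only through $p$. Their contribution to $\mathcal L$ is at most $C\eps|\nabla m|^2/(1+m)^2$, and $|\nabla m|^2\lesssim t^{-2}mm'$. Hence
\begin{equation}\label{Lerr}
\mathcal L\ \lesssim\ \eps\,t^{-2}(\beta+m').
\end{equation}

\smallskip
\noindent\emph{Step 2: Sweeping the charge.}
By the definitions of $u_\nu$ and $h_y$,
\begin{align*}
\Phi(0)={}&\int\Phi(y)h_y\,\nu(y)\,dy+\sum_jw_j\,(\omega*\Phi)(x_j)\\
&+\sum_kZ_ku_\nu(R_k)-\sum_ju_\nu(x_j).
\end{align*}
Let $\Phi_j$ be the potential generated at $x_j$ by all particles other than the $j$th electron. Lemma \ref{lem-pot}(i) and $u_\nu\leq V\leq|x|^{-1}$ give
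\begin{gather*}
(\omega*\Phi)(x_j)\geq\Phi_j-\sum_kZ_ku_\omega(x_j-R_k)-\frac4t,\\
z\sum_kZ_ku_\nu(R_k)\geq\frac{c\,m'}{t^2},\qquad\sum_ju_\nu(x_j)\leq\sum_j\frac{\chi_j^2}{|x_j|}+\frac{n\beta}t .
\end{gather*}
The function $h_y$ is symmetric in identical particles. By the definition of $e$,
$$
\av{H_N+z\Phi(y)}_{\sqrt{h_y}\,\psi}\ \geq\ \av{(e+U(y))h_y}.
$$
On the other hand, the charge $z$ placed on the $j$th electron acts on the remaining particles as a point charge $z-1$:
$$
H_N+z\Phi_j=-\Delta_{x_j}+H_{N-1}+(z-1)\Phi_j ,
$$
where $H_{N-1}$ acts on the other variables. Since $\sqrt{w_j}\,\psi$ has the required symmetry in those variables, we may fix $x_j$ and conclude that
$$
\av{H_N+z\Phi_j}_{\sqrt{w_j}\,\psi}\ \geq\ \|\nabla_{x_j}(\sqrt{w_j}\,\psi)\|^2+E_{N-1}(z-1)\av{w_j}.
$$
We combine these estimates with \eqref{ims}. With
$$
T=\sum_j\|\nabla_{x_j}(\sqrt{w_j}\,\psi)\|^2=\frac1n\sum_j\|\sqrt p\;\nabla_{x_j}(\chi_j\psi)\|^2
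$$
the result is
\begin{equation}\label{long}
\begin{aligned}
\av{A(0)-e}\geq{}&\ \Gamma\av{p\alpha}+T-\av{X_1+X_2}+\Big\langle\int U(y)h_y\,\nu(y)\,dy-U(0)\Big\rangle\\
&+\Big\langle\frac{c\,m'}{t^2}-\mathcal L-\frac{zn\beta}t-\frac{4zp\alpha}t\Big\rangle,
\end{aligned}
\end{equation}
where
$$
X_1=z\sum_{j,k}w_jZ_ku_\omega(x_j-R_k),\qquad X_2=z\sum_j\frac{\chi_j^2}{|x_j|}.
$$

\smallskip
\noindent\emph{Step 3: The singular terms.}
Only centres with $|R_k|<5t/2$ contribute to $X_1$. By Lemma \ref{lem-pot}(i), the potentials $zZ_ku_\omega(\cdot-R_k)$ of these centres are dominated by Coulomb potentials of total strength at most $Cm/t$. Since $p$ does not depend on the electrons, \eqref{hyd} gives
$$
\frac T3-\av{X_1}\geq-Ct^{-2}\av{p\alpha m^2}\geq-C\eps\,t^{-2}\av{m'}.
$$
It also gives $-\frac p{3n}\Delta-z|x|^{-1}\geq-3nz^2/p$, whence
$$
\frac T3-\av{X_2}\geq-3n^2z^2\av{\alpha/p}\geq-\frac{3}{\eps n^6t^2}\av{\beta+m'}.
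$$
The last two terms in \eqref{long} are together at most $5n^{-3}t^{-2}\beta$ in absolute value. Using \eqref{Lerr} and Lemma \ref{lem-U}, we find numerical constants $c_1,C_1>0$ such that
\begin{equation}\label{short}
\begin{aligned}
t^2\av{A(0)-e}\geq{}&\ t^2\Big(\Gamma\av{p\alpha}+\frac T3\Big)-C_1\av{\alpha}\\
&+\Big(c_1-C_1\eps-\frac{C_1}{\eps n}\Big)\av{\beta+m'}+c_1\av{\gamma}.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 4: The Pauli principle.}
Fix $\eps\leq c_1/(4C_1)$, small enough for Step 1. Then fix $\lambda\geq1$ with $\sqrt{2c_1\eps\lambda}\geq C_1+c_1/2$, and put $C_0=400\lambda/\delta^2$. We claim that
\begin{equation}\label{either}
t^2\Big(\Gamma\av{p\alpha}+\frac T3\Big)\ \geq\ \lambda\av{p\alpha}-\frac{Cq\lambda^{5/2}}n\av{\beta}.
\end{equation}
If $t\geq\ell_0/20$, then $t^2\Gamma\geq\lambda$ by \eqref{Gamma}, and the claim follows. If $t<\ell_0/20$, then $\ell<\ell_0$ and hence $\beta\geq1$ on the support of $\psi$. In this case we apply \eqref{pauli}, with $3\lambda$ in place of $\lambda$, to $\sqrt p\,\psi$.

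Since $\alpha\leq1$ and $m\leq m'$, the choice of $\lambda$ ensures that
$$
\lambda p\alpha+\frac{c_1}2m'\ \geq\ \alpha\Big(\frac{\eps\lambda}{1+m}+\frac{c_1}2(1+m)-\frac{c_1}2\Big)\ \geq\ C_1\alpha .
$$
If $\delta$ is small enough, depending only on $q$, the coefficients of order $1/n$ in \eqref{short} and \eqref{either} add up to at most $c_1/4$. We arrive at
\begin{equation}\label{piece}
\av{A(0)-e}_\psi\ \geq\ t^{-2}\Big\langle\frac{c_1}2\beta+c_1\gamma\Big\rangle_\psi .
\end{equation}

\smallskip
\noindent\emph{Step 5: Localization in the scale.}
Choose a real $g\in C_0^\infty((10,20))$ with $\int g(s)^2ds/s=1$, and set $J_t=g(\ell/t)$. Then $\int J_t^2\,dt/t=1$. By \eqref{grad-ell},
$$
\int|\nabla J_t|^2\,\frac{dt}t=C|\nabla\log\ell|^2\ \leq\ C\delta^{1/4}\int J_t^2\,\frac{\beta}{t^2}\,\frac{dt}t .
$$
We now fix $\delta$ so small that also $C\delta^{1/4}\leq c_1/2$. This determines $C_0$. For an arbitrary $\psi$ in the form domain we apply \eqref{piece} to each $J_t\psi$ and use \eqref{ims}. It follows that
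$$
A(0)-e\ \geq\ c_1\int J_t^2\,\frac{\gamma}{t^2}\,\frac{dt}t .
$$
Here $t$ ranges over a compact subset of $(0,\infty)$ determined by $N$, $z$ and $q$. This proves \eqref{goal}.

\smallskip
\noindent\emph{Step 6: Conclusion.}
Choose points $y_i$ and normalized $\psi_i$ with $\av{A(y_i)}_{\psi_i}\to e$. By \eqref{goal}, $D(y_i)\to\infty$ in probability with respect to $|\psi_i|^2$. By Lemma \ref{lem-r} and the lower bound on $\ell$, we have $U(y)\leq C_{N,z}(1+D(y))^{-3/2}$. Thus $\av{U(y_i)}_{\psi_i}\to0$. The electronic kinetic energies of the $\psi_i$ are bounded, and for every $a\in(0,1)$
$$
V(x)\ \leq\ a^{1/4}|x|^{-5/4}+a^{-1}\id_{|x|<1/a}+a .
$$
Since $|x|^{-5/4}\lesssim1-\Delta$, letting first $i\to\infty$ and then $a\to0$ shows that $\av{V(x_j-y_i)}_{\psi_i}\to0$ for each $j$. The centres contribute positively to $\Phi$. Therefore $E_N(z)\geq e\geq E_N$. \qed

\subsection{Proof of Corollary \ref{cor-many}}
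Let $\xi=C_0z^2$ and $\Omega=\min_{0\leq k\leq N}(E_k+\xi k)$. We claim that
\begin{equation}\label{Omega}
E_k(\zeta)+\xi k\geq\Omega\qquad\text{for }0\leq k\leq N,\quad0\leq\zeta\leq z .
\end{equation}
For $k=0$ this holds because $\Phi\geq0$. If it holds for $k-1$, Theorem \ref{thm-main} gives it for $k$ and $1\leq\zeta\leq z$. It is trivial for $\zeta=0$, and follows for $0<\zeta<1$ by concavity.

By \eqref{Omega}, adding a fixed centre of charge at most $z$ does not decrease $\Omega$. We add centres of charges $z_1,\dots,z_M$ at $y_1,\dots,y_M$, one after another. The $N$-electron energy of the resulting system is then at least $\Omega-\xi N$, whatever the positions $y_i$. Hence
\begin{equation}\label{many}
H_{N,M}\ \geq\ \Omega-\xi N-\sum_ib_i\Delta_{y_i},
\end{equation}
which implies the corollary. \qed

\section{\bf Proofs for highly charged centres}\label{sec-ion}

In this section all centres are fixed and $K\geq1$.

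\begin{prop}\label{prop-ion}
Let $N\geq0$ and $I=E_N-E_{N+1}$. Then
$$
Z-N\leq CK(1+I)^{3/4}\quad(d=3),\qquad Z-N\leq C\sqrt{KZ(1+I)}\quad(d=2).
$$
For $d=2$ the constant depends on $r_0$.
\end{prop}

For atoms in $\R^3$, the exponent agrees with the asymptotics for sums of ionization energies in \cite{oai2}. We need a bound on each ionization energy separately. Insertion of electrons into an emptied region is also used in \cite{oai}. The barrier $|x|^{-4}$ below is Sommerfeld's, cf.~\cite{sol03}.

\subsection{Auxiliary results}
We use a second minimum principle, this time for a negative test charge.

\begin{lem}\label{lem-ins}
There are numerical constants $\eps_0,C_2>0$ with the following property. Let $F\leq\sum_kZ_kV(\cdot-R_k)$ and $W\geq0$ be continuous away from the centres, let $G=W-F$ be bounded below, and let $Q>0$. Suppose that for every $y\notin\{R_1,\dots,R_K\}$ there is $t\in(0,1]$ with
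\begin{equation}\label{hyp}
(\nu_t*G-G)(y)\leq\eps_0v(t),\qquad C_2t^{-2}\leq Q+\inf_{B(y,t)}W .
\end{equation}
Then for all such $y$
\begin{equation}\label{ins}
\tilde A(y):=H_N+\sum_jV(y-x_j)+G(y)\ \geq\ E_{N+1}-Q .
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde e=\inf_y\inf\sigma(\tilde A(y))$. Choose $y$ and a normalized $\psi$ such that $\av{\tilde A(y)}_\psi\leq\tilde e+\eps_0v(1)$, and take $t$ as in \eqref{hyp}. We have
\begin{equation}\label{avg}
0\leq\int\big(\tilde A(y+y')-\tilde e\big)\nu_t(y')\,dy'\leq\tilde A(y)-\tilde e-\sum_ju_{\nu_t}(x_j-y)+\eps_0v(t).
\end{equation}
Take the expectation in $\psi$ and use Lemma \ref{lem-pot}(i). If $\eps_0$ is small, the probability that $B(y,5t)$ contains an electron is at most $1/2$.

Choose a partition $J^2+J'^2=1$ consisting of smooth functions of $D(y)/t$, with $J=0$ for $D(y)\leq2t$ and $J=1$ for $D(y)\geq5t$. For $N=0$ put $J=1$. The IMS error is at most $Ct^{-2}$, and $v(t)\leq t^{-2}$. Hence $\psi_1=J\psi/\|J\psi\|$ satisfies $\av{\tilde A(y)-\tilde e}_{\psi_1}\lesssim t^{-2}$.

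Let $f$ be a normalized orbital supported in $B(y,t)$, with $|f|^2\lesssim t^{-d}$ and $\|\nabla f\|^2\lesssim t^{-2}$. The integrand in \eqref{avg} is non-negative, and $\nu_t\gtrsim t^{-d}$ on $B_t$. Therefore
$$
\int|f(y')|^2\av{\tilde A(y')-\tilde e}_{\psi_1}\,dy'\ \lesssim\ t^{-2}.
$$
The state $\psi_1$ has no electrons in $B(y,2t)$, so the trial state $f\wedge\psi_1$ has no exchange terms. It gives
$$
E_{N+1}\leq\tilde e+C_2t^{-2}-\inf_{B(y,t)}W\leq\tilde e+Q. \qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{prop-ion}}
For $a>0$, Lemma \ref{lem-bal} provides a positive measure $\mu$ of mass $K/V(a)$ with
$$
V*\mu=\min\Big\{1,\ \frac1{V(a)}\sum_kV(\cdot-R_k)\Big\}.
$$
This potential equals $1$ on each ball $B(R_k,a)$. If Lemma \ref{lem-ins} applies, we integrate \eqref{ins} against $\mu$ and use $V*\mu\leq1$ to obtain
\begin{equation}\label{int}
-\int G\,d\mu\ \leq\ N+(I+Q)\,\frac K{V(a)} .
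\end{equation}
Below, $\eps_1\leq1/20$ is chosen small first, and $Q\geq1$ large afterwards.

\smallskip
\noindent\emph{The case $d=3$.}
Take
$$
F(y)=\sum_k\frac{Z_k}{|y-R_k|},\qquad W(y)=Q\sum_k\frac1{|y-R_k|^4}.
$$
Given $y$, let $s=(W(y)/Q)^{1/4}$ and $t=\eps_1Q^{-1/3}(1+s)^{-2}$. All centres are at distance at least $1/s\geq20t$ from $y$. On $B(y,10t)$ the function $F$ is harmonic, $W\asymp Qs^4$ and $|\Delta W|\lesssim Qs^6$. By \eqref{green} and Lemma \ref{lem-pot}(i),
$$
(\nu_t*G-G)(y)\lesssim Qs^6t^2\leq\eps_1^3/t,\qquad t^{-2}\leq8\eps_1^{-2}Q^{2/3}(1+s^4).
$$
Thus \eqref{hyp} holds. The measure $\mu$ is carried by the set where $\sum_k|y-R_k|^{-1}=1/a$. On this set $W\leq Qa^{-4}$, while $\int F\,d\mu=Z$. So \eqref{int} yields
$$
Z-N\leq Ka\,(I+Q+Qa^{-4}).
$$
We choose $a=(1+I)^{-1/4}$.

\smallskip
\noindent\emph{The case $d=2$.}
Here constants may depend on $r_0$. The Poisson kernel $P(x)=(1+|x|^2)^{-3/2}$ satisfies $\sqrt{-\Delta}\,P=(2-|x|^2)(1+|x|^2)^{-5/2}$ and $|\Delta P|\lesssim P$. Take
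$$
F=\sum_kZ_k\,(V*\omega_1)(\cdot-R_k),\qquad W=Q\sum_kZ_k\,P\Big(\frac{\cdot-R_k}Q\Big).
$$
Since $\omega_1\lesssim P$, we have $|LG|\lesssim W/Q$. Also $W\asymp W(y)$ on $B(y,10)$. Both bounds are uniform in $Q$. With $t=\eps_1(1+W(y)/Q)^{-1/2}$, formula \eqref{green} and Lemma \ref{lem-pot}(i) give
$$
(\nu_t*G-G)(y)\lesssim v(t)\,t^2\,W(y)/Q\leq\eps_1^2v(t),\qquad t^{-2}=\eps_1^{-2}\big(1+W(y)/Q\big).
$$
Thus \eqref{hyp} holds again. We now regard $Q$ as fixed. We can write
$$
-G=\sum_kZ_k\,(V*\varrho)(\cdot-R_k),\qquad\varrho=\omega_1-Q\,L[P(\cdot/Q)],
$$
where $\int\varrho=1$ and $|\varrho(x)|\lesssim(1+|x|)^{-3}$. Consequently
$$
-\int G\,d\mu=\sum_kZ_k\int(V*\mu)(x)\,\varrho(x-R_k)\,dx\ \geq\ Z-\frac{CZ}a .
$$
For $a\geq1$ we have $1/V(a)\lesssim a$, and \eqref{int} yields $Z-N\lesssim Z/a+Ka(1+I)$. If $Z\geq K(1+I)$, we choose $a=\sqrt{Z/(K(1+I))}$. Otherwise $Z\leq\sqrt{KZ(1+I)}$ and there is nothing to prove. \qed

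\subsection{Proof of Theorems \ref{thm-3d} and \ref{thm-2d}}
Apply Proposition \ref{prop-ion} with each electron number $k<N$. Since $Z-k\geq Z-N$, we get $E_k-E_{k+1}\geq C_0z^2$ for all these $k$, provided $C_*\geq1$ is large enough. Hence $\Omega=E_N+\xi N$ in \eqref{many}, and
$$
H_{N,M}\ \geq\ E_N-\sum_ib_i\Delta_{y_i}\ \geq\ E_N .
$$
If all $b_i>0$, the first inequality shows that $E_N$ is not an eigenvalue. The inclusion $[E_N,\infty)\subset\sigma(H_{N,M})$ is the easy half of the HVZ theorem, obtained by sending the added particles to infinity separately. \qed

\subsection{Proof of Corollary \ref{cor-mol}}
Let $z=Z_K$ be the smallest charge, and suppose that $Z-N\geq C_*Kz^{3/2}$. Then $Z-z-N\geq C_*(K-1)z^{3/2}$. We apply Theorem \ref{thm-3d} to the first $K-1$ nuclei, with $M=1$ and $b_1=0$. It shows that, for all nuclear positions, removing the bare $K$th nucleus does not increase the energy. Hence the molecule is not stable. \qed

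\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem-pot}]
Differentiating \eqref{V} we find, uniformly in $r_0$,
\begin{equation}\label{dV}
-V'(a)\asymp\frac{v(a)}a,\qquad|\partial^kV(x)|\lesssim\frac{v(|x|)}{|x|^{|k|}}\quad(1\leq|k|\leq3).
\end{equation}
By Lemma \ref{lem-bal} there is a radial probability measure $\mu_a$ with $V*\mu_a=\min\{V,V(a)\}$. Put $u_a=(V-V(a))_+$. Since $av(a)$ is non-decreasing, \eqref{dV} implies
\begin{equation}\label{ua}
u_a(x)\lesssim\frac{av(a)}{|x|}\,\id_{|x|<a},\qquad u_a(x)\gtrsim v(a)\quad\text{for }|x|\leq5a/6 .
\end{equation}
Fix a probability density $g\in C_0^\infty((\frac14,\frac12))$ and define
$$
\omega=\int\mu_{ts}\,g(s)\,ds,\qquad\tau=\frac1{10}\int_0^{10}\mu_{ts}\,ds,\qquad\nu=(1-\vartheta)\,\omega+\vartheta\,\tau,
$$
where the numerical constant $\vartheta\in(0,\frac12)$ is chosen below. Part (i) follows from \eqref{ua} and $V*\omega\leq V(t/4)$. We also see that $\int u_\omega\asymp t^dv(t)$.

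\smallskip
\noindent\emph{Part (ii).}
For $d=3$, $\mu_a$ is the uniform measure on the sphere of radius $a$. Then
$$
\omega(x)=\frac{g(|x|/t)}{4\pi t|x|^2},\qquad\tau(x)=\frac{\id_{|x|<10t}}{40\pi t|x|^2},
$$
and the claims are immediate. For $d=2$ it suffices to prove
\begin{equation}\label{tails}
\omega+t|\nabla\omega|\lesssim\frac{\id_{B_t}}{t^2}+\frac{t^2v(t)}{(t+|x|)^3},\qquad\tau\gtrsim\frac{\id_{B_{5t}}}{t^2}+\frac{t^2v(t)}{(t+|x|)^3}.
\end{equation}

For $|x|\geq t$ we have, by \eqref{half},
$$
\omega(x)=-Lu_\omega(x)=\frac1{4\pi^2}\int\frac{u_\omega(x')}{|x-x'|^3}\,dx',
$$
which gives the first bound there. For $|x|<t$ we use $\omega=LF$ with $F=V*\omega$. Since $F'(a)=V'(a)\int_0^{a/t}g$, the function $F$ is smooth and
$$
|\partial^kF(x')|\lesssim\frac{v(t)\,t^{1-|k|}}{t+|x'|}\qquad(1\leq|k|\leq3).
$$
In particular $|F(x)-F(x')|\lesssim v(t)\log(2+|x'|/t)$. We insert these bounds into \eqref{half}, using Taylor's formula where $|x-x'|<t$. This gives $\omega+t|\nabla\omega|\lesssim v(t)(t^{-1}+r_0t^{-2})=t^{-2}$ on $B_t$.

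The measure $\mu_a=L\min\{V,V(a)\}$ is the sum of two positive parts. One is $\frac{r_0}{2\pi}|V'(a)|$ times arc length on the circle $|x|=a$. The other has the density
$$
\frac1{4\pi^2}\int\frac{(V(a)-V(x'))_+}{|x-x'|^3}\,dx'\quad(|x|<a),\qquad\frac1{4\pi^2}\int\frac{u_a(x')}{|x-x'|^3}\,dx'\quad(|x|>a).
$$
By \eqref{dV} and \eqref{ua}, this density is at least $c\,a^2v(a)(a+|x|)^{-3}$. Averaging over $a$, we see that $\tau$ has a density and that $\tau\gtrsim t^2v(t)(t+|x|)^{-3}$. The circles contribute a further $c\,r_0v(t)t^{-2}$ on $B_{5t}$. Since $(t+r_0)v(t)=1$, the second bound in \eqref{tails} follows.

\smallskip
\noindent\emph{Part (iii).}
Away from the origin, $\Delta|x|^{-3/2}$ is a positive multiple of $|x|^{-7/2}$ for both $d=2$ and $d=3$. For $d=2$ we also use the classical formula
$$
\sqrt{-\Delta}\,|x|^{-3/2}=\frac{2\,\Gamma(1/4)\,\Gamma(5/4)}{\Gamma(3/4)\,\Gamma(-1/4)}\,|x|^{-5/2},\qquad x\neq0,
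$$
in which the coefficient is negative. The function $|x|^{-3/2}-\varphi_1$ is integrable and supported in $\overline{B_1}$. By \eqref{half}, it contributes only $O(|x|^{-3})$ at infinity. By scaling, there is a numerical $\eta\in(0,\frac14)$ such that, in both dimensions,
$$
-L\varphi_r(x)\ \gtrsim\ \frac{t^{2-d}}{v(t)}\,\frac{\varphi_r(x)}{|x|^2}\qquad\text{for }r\leq\eta t,\ |x|\geq t/2 .
$$
Now \eqref{green} gives $\omega*\varphi_r-\varphi_r\geq c\,t^2|x|^{-2}\varphi_r$ for $|x|\geq t$, and $\tau*\varphi_r-\varphi_r\geq0$ for $|x|\geq11t$. For $t\leq|x|\leq11t$ we use the trivial bound $\tau*\varphi_r-\varphi_r\geq-\varphi_r$. Part (iii) follows if $\vartheta$ is small enough.
\end{proof}

\end{document}
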